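# Amplitude Death: The global dynamics of mismatched oscillators on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude death (AD) is usually established by linear stability analysis, which leaves open whether oscillations survive for other initial conditions. We settle this for Landau–Stuart oscillators with arbitrary frequencies on any undirected network whose Laplacian gap exceeds three times the largest growth rate. If the origin has no unstable eigenvalue, it is globally asymptotically stable. Otherwise there is exactly one phase-locked state, and it attracts almost every solution. Its amplitude obeys a square-root law whose constants do not depend on the frequencies or on the size of the network. The factor three cannot be replaced by any number below two. For mean-field coupling, two is the exact threshold above which the transition to AD is always a supercritical Hopf bifurcation.

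## 1. Introduction

Interaction can bring to rest a collection of units, each of which oscillates when isolated. Saxena, Prasad and Ramaswamy [1] have reviewed the scenarios in which this happens, identifying AD through eigenvalues or Lyapunov exponents. They note that AD can coexist with periodic motion and can set in by several routes, and they list a theory of its bifurcation structure as an open problem. Here we give such a theory for the scenario of parameter mismatch.

The setting is a network of $N\ge2$ oscillators,

$$\dot Z_j=(a_j+i\omega_j-|Z_j|^2)Z_j-(LZ)_j,\qquad (LZ)_j=\frac1{p_j}\sum_k w_{jk}(Z_j-Z_k).\tag{1}$$

Here $w_{jk}=w_{kj}\ge0$, $p_j>0$ and $\sum_jp_j=1$. The frequencies $\omega_j$ are arbitrary real numbers. The growth rates are scaled so that $a_j\le1$, and some may be negative, as in models of aging [2]. The degree-normalized coupling on an undirected graph used in [1] corresponds to $p_j$ proportional to the degree.

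Products of vectors are taken componentwise, and

$$\langle u\rangle=\sum_jp_ju_j,\qquad (u,v)=\operatorname{Re}\langle\bar uv\rangle,\qquad \|u\|^2=(u,u).$$

Let $\kappa$ be the second smallest eigenvalue of $L$. Then

$$(u,Lv)=\tfrac12\sum_{j,k}w_{jk}\operatorname{Re}\big[\overline{(u_j-u_k)}(v_j-v_k)\big],\qquad (u,Lu)\ge\kappa\big(\|u\|^2-|\langle u\rangle|^2\big).\tag{2}$$

We write Eq. (1) as $\dot Z=F(Z)=MZ-|Z|^2Z$, with $M=\operatorname{diag}(a_j+i\omega_j)-L$. The largest real part of an eigenvalue of $M$ is denoted by $\Lambda$. A *locked state* is a circle $\{e^{i\psi}Z^*\}$ with $Z^*\ne0$ and $F(Z^*)=i\nu Z^*$ for some real $\nu$.

Earlier work and the results are described in Sec. 2. The asymptotic motion is characterized in Sec. 3, and the route to AD in Sec. 4. Mean-field coupling is treated in Sec. 5, and Sec. 6 is a summary.

## 2. Scenarios for Amplitude Death

### 2.1. Mismatched oscillators

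Aronson, Ermentrout and Kopell [3] gave a complete description of two oscillators with equal growth rates. Ermentrout [4] and Mirollo and Strogatz [5] found the linear stability of AD in the mean-field model

$$\dot Z_j=(1+i\omega_j-|Z_j|^2)Z_j+K\Big(\frac1N\sum_kZ_k-Z_j\Big),\tag{3}$$

for which $p_j=1/N$ and $\kappa=K$. Matthews, Mirollo and Strogatz [6] mapped its phase diagram by local analysis and simulation, and found quasiperiodic and chaotic motion at moderate coupling. Abrupt transitions to death have been reported for frequency-weighted coupling [7].

Global results are more limited. Millán, Poyato, Reynolds and Tudisco [8] classify the case $N=2$ with unequal parameters. For larger $N$ they assume equal frequencies and initial phases in a sector. Chen and Hsiao [9] treat identical oscillators. Maghenem, Panteley and Loría [10] obtain a unique, almost globally stable periodic orbit, also on directed graphs, once the coupling exceeds a threshold that depends on the oscillators. In that limit the outcome is decided by the average growth rate, so death caused by mismatch is not reached. We know of no earlier result for $N\ge3$ and unequal frequencies that determines the global dynamics up to the linear threshold for AD.

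### 2.2. Amplitude death on networks

**Theorem 1.** *Let $\kappa>3$, and put $q=5\kappa/(9\kappa-12)<1$.*

*(a) If $\Lambda\le0$, the origin is globally asymptotically stable.*

*(b) If $\Lambda>0$, there is exactly one locked state, and it is exponentially attracting. Every solution converges to it, except those on the stable manifold of the origin, which has real codimension two.*

*(c) In case (b),*

$$\frac{\Lambda}{1+q}\le\|Z^*\|^2\le\frac{\Lambda}{1-q}.$$

The hypothesis does not involve the frequencies, and both cases occur. For instance, take $a_j=1$ and all $p_j\le2/3$. Equal frequencies give $\Lambda=1$. As distinct frequencies are scaled up, the real parts of the eigenvalues tend to $1-L_{jj}$. These limits are negative, since Eq. (2) gives $L_{jj}\ge\kappa(1-p_j)$.

**Theorem 2.** *Consider the mean-field model (3).*

*(a) If $K>2$, then for every $N$ and every set of frequencies with $\Lambda=0$, the Hopf bifurcation at the origin is supercritical.*

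*(b) There are examples with $K<2$ arbitrarily close to $2$ in which $\Lambda<0$ and yet a locked state exists.*

## 3. Characterization

### 3.1. Eigenvalues and volumes

Suppose $\|u\|=\|v\|=1$ and $\langle\bar uv\rangle=0$. Bessel's inequality gives $|\langle u\rangle|^2+|\langle v\rangle|^2\le1$, so by Eq. (2)

$$(u,Mu)+(v,Mv)\le2-\kappa.\tag{4}$$

By Schur triangularization, the real parts of any two eigenvalues of $M$ sum to at most $2-\kappa$. Hence for $\kappa>2$, *at most one eigenvalue, counted with multiplicity, has nonnegative real part.*

For the nonlinear system,

$$(v,DF(Z)v)=(v,Mv)-\big\langle|Z|^2|v|^2+2(\operatorname{Re}\bar Zv)^2\big\rangle\le(1-\kappa)\|v\|^2+\kappa|\langle v\rangle|^2.$$

Let $v_1,v_2,v_3$ be orthonormal for the real inner product. Bessel's inequality, applied to the constant vectors $1$ and $i$, gives $\sum_k|\langle v_k\rangle|^2\le2$. Therefore

$$\sum_{k=1}^3(v_k,DF(Z)v_k)\le3-\kappa.\tag{5}$$

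Let $\phi_t$ be the flow. By Liouville's formula, $D\phi_t$ multiplies three-dimensional volumes by at most $e^{-(\kappa-3)t}$ for $t\ge0$. Also $(Z,F(Z))\le\|Z\|^2-\|Z\|^4$, so every ball about the origin of radius at least $1$ is forward invariant.

### 3.2. Asymptotic motion

Smith [11] and Li and Muldowney [12] showed that contraction of areas forces convergence to equilibria; see also Anikushin [13]. Areas need not contract here. We adapt their idea, letting the rotational symmetry supply the third direction in Eq. (5).

**Proposition 1.** *If $\kappa>3$, every limit point of every solution is the origin or lies on a locked state.*

*Proof.* Fix a solution $Z(t)$ and a forward invariant closed ball about the origin that contains it. The constants below depend on the system and the ball, but not on $T$. Define the differential forms

$$\alpha_Z(u,v)=(iZ,u)(F,v)-(iZ,v)(F,u),\qquad \beta_Z(v)=\alpha_Z(iZ,v),$$

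where $F=F(Z)$. Then

$$G(Z):=\beta_Z(F)=\|Z\|^2\|F\|^2-(iZ,F)^2\ge0,$$

and $G$ vanishes only at the origin and on locked states.

The form $\alpha$ is invariant under $Z\mapsto e^{i\psi}Z$. Cartan's formula thus gives $d\beta_Z(u,v)=-d\alpha_Z(iZ,u,v)$, and on the ball

$$|d\beta_Z(u,v)|\le C\operatorname{vol}(iZ,u,v).\tag{6}$$

For $0\le s\le1$ and $0\le t\le T$, consider the surfaces

$$\Psi_1(s,t)=\phi_t\big(sZ(0)\big),\qquad \Psi_2(s,t)=\phi_{T-t}\big(sZ(t)\big).$$

Both lie in the ball. The tangent map $D\phi_t(Y)$ sends $iY$ to $i\phi_t(Y)$ and $F(Y)$ to $F(\phi_t(Y))$. So the triple $(i\Psi_1,\partial_s\Psi_1,\partial_t\Psi_1)$ is the image under $D\phi_t$ of

$$isZ(0),\qquad Z(0),\qquad F(sZ(0)).$$

The corresponding triple for $\Psi_2$ is the image under $D\phi_{T-t}$ of

$$isZ(t),\qquad Z(t),\qquad sF(Z(t))-F(sZ(t)).$$

These six vectors are bounded. By Eq. (6) and volume contraction, the integral of $d\beta$ over each surface is at most $C'/(\kappa-3)$ in absolute value.

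Let $I_t$ be the segment from $0$ to $Z(t)$, and let $\gamma$ be the trajectory over $[0,T]$. Apart from edges that reduce to points, $\Psi_1$ has boundary $I_0+\gamma-\phi_T(I_0)$, and $\Psi_2$ has boundary $\phi_T(I_0)-I_T$. Adding the two instances of Stokes' theorem gives

$$\int_0^TG(Z(t))\,dt=\int_\gamma\beta\le\Big|\int_{I_0}\beta\Big|+\Big|\int_{I_T}\beta\Big|+\frac{2C'}{\kappa-3}.$$

The right side is bounded in $T$. Since $G(Z(t))$ is nonnegative and has bounded derivative, it tends to zero. ∎

## 4. Routes to AD

It remains to count the locked states. We assume $\kappa>3$ throughout this section.

Call $(\zeta,\rho,\theta,\nu)$ a *mode* if $\|\zeta\|=1$, $\rho\ge0$, $\theta\ge0$, $\nu\in\mathbb R$, and

$$B\zeta=0,\qquad B=M-\theta-i\nu-\rho S,\qquad S=|\zeta|^2,\tag{7}$$

where $S$ acts by multiplication. Modes with $\theta=0$ and $\rho>0$ are the locked states, with $Z^*=\sqrt\rho\,\zeta$. Modes with $\rho=0$ are eigenvectors of $M$, with eigenvalue $\theta+i\nu$.

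### 4.1. Amplitudes and phases

The key estimate compares the spread of the amplitudes with the coherence of the phases. Put

$$P=\langle S^2\rangle\ge1,\qquad D=|\langle\zeta^2\rangle|\le1.$$

**Lemma 1.** *Every mode satisfies $D>0$ and $(P-1)(P-D^2)\le q^2D^2$.*

*Proof.* For complex numbers $u,v$, expansion gives the identity

$$\operatorname{Re}\big[\overline{(|u|^2u-|v|^2v)}(u-v)\big]-\tfrac23\big||u|u-|v|v\big|^2-\tfrac1{12}|u^2-v^2|^2=\tfrac14|u-v|^4-\tfrac23\big(|u||v|-\operatorname{Re}\bar uv\big)^2.$$

The right side is nonnegative, because $|u-v|^2\ge2(|u||v|-\operatorname{Re}\bar uv)\ge0$. This is a complex variant of the Stroock–Varopoulos inequality.

Equation (7) gives $(S\zeta,L\zeta)=\langle(a-\theta-\rho S)S^2\rangle\le P$. Apply the inequality above on every edge, and then apply Eq. (2) to $|\zeta|\zeta$ and $\zeta^2$:

$$P\ge\kappa\Big[\tfrac23\big(P-|\langle|\zeta|\zeta\rangle|^2\big)+\tfrac1{12}(P-D^2)\Big].$$

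Choose the phase of $\zeta$ so that $\langle|\zeta|\zeta\rangle$ is real. By the Cauchy–Schwarz inequality,

$$\langle|\zeta|\zeta\rangle^2\le\langle(\operatorname{Re}\zeta)^2\rangle\le\tfrac12(1+D).$$

Hence

$$\Big(\frac34-\frac1\kappa\Big)P\le\frac{(2+D)^2}{12}\le\frac5{12}(1+D^2),$$

that is, $P\le q(1+D^2)$. Since $P\ge1>q$, this forces $D>0$. Finally,

$$(P-1)(P-D^2)=D^2-P(1+D^2-P)\le D^2-2(1-q)D^2\le q^2D^2.\qquad∎$$

**Lemma 2.** *At a mode, let $\langle\bar\zeta\eta\rangle=0$ and $\sigma=2\operatorname{Re}(\bar\zeta\eta)$. Suppose that*

$$B\eta=(c+rS+\rho\sigma)\zeta,\qquad c\in\mathbb C,\quad r\in\mathbb R.\tag{8}$$

*Then $|c+r|\le q|r|$. If $r=0$, then also $\eta=0$.*

*Proof.* Put $h=r(S-1)+\rho\sigma$, and note that $\langle\sigma\rangle=\langle h\rangle=0$. Inequality (4) holds for $B$ as well, and $(\zeta,B\zeta)=0$. Pairing Eq. (8) with $\eta$ therefore gives

$$\tfrac12\langle\sigma h\rangle=(\eta,B\eta)\le-(\kappa-2)\|\eta\|^2.$$

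If $r=0$, the left side is $\rho\|\sigma\|^2/2\ge0$, so $\eta=0$. In general,

$$\|h\|^2=r\langle(S-1)h\rangle+\rho\langle\sigma h\rangle\le|r|\sqrt{P-1}\,\|h\|.$$

The network is undirected, so $B$ is symmetric for the bilinear form $\langle uv\rangle$. Thus $\langle\zeta B\eta\rangle=\langle\eta B\zeta\rangle=0$, and Eq. (8) yields

$$(c+r)\langle\zeta^2\rangle=-\big\langle(\zeta^2-\langle\zeta^2\rangle)h\big\rangle.$$

It follows that $|c+r|D\le|r|\sqrt{(P-D^2)(P-1)}$. Lemma 1 completes the proof. ∎

### 4.2. The branch of locked states

Identify modes that differ only by the phase of $\zeta$. Pairing Eq. (7) with $\zeta$ gives $\theta+\rho P\le1$ and $\nu=\langle\omega S\rangle$, so the set of modes is compact.

Near a mode, use the coordinates $(\zeta+\eta)/\|\zeta+\eta\|$ with $\langle\bar\zeta\eta\rangle=0$. Then Eq. (7) consists of $2N$ real equations for the $2N$ real unknowns $(\eta,\theta,\nu)$, with $\rho$ as a parameter. Its linearization is Eq. (8), with $c=\delta\theta+i\,\delta\nu$ and $r=\delta\rho$.

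By Lemma 2, the linearization at fixed $\rho$ has trivial kernel. The solutions near any mode therefore form a single smooth curve parametrized by $\rho$. Taking $r=1$ in the lemma shows that, at every mode,

$$1-q\le-\frac{d\theta}{d\rho}\le1+q.\tag{9}$$

Now start from a locked state, with $\rho=\rho_*=\|Z^*\|^2$ and $\theta=0$, and decrease $\rho$. By Eq. (9), $\theta$ increases, so the curve continues to consist of modes. By compactness it extends to $\rho=0$. There $\theta+i\nu$ is an eigenvalue of $M$ with $\theta>0$. By Sec. 3.1 it is the only such eigenvalue, and it is simple. This has three consequences.

- A locked state can exist only if $\Lambda>0$.
- The curves from any two locked states meet at $\rho=0$. By local uniqueness they coincide wherever both are defined. Since $\theta$ is strictly monotone, the two locked states are the same.
- Integrating Eq. (9) gives $(1-q)\rho_*\le\Lambda\le(1+q)\rho_*$, which is Theorem 1(c).

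A locked state is moreover a hyperbolic fixed point of the flow on $(\mathbb C^N\setminus\{0\})/S^1$. In the rotating frame its Jacobian is

$$Jv=Bv-2\rho_*\zeta\operatorname{Re}(\bar\zeta v),\qquad J(i\zeta)=0.$$

A zero eigenvalue on the quotient would give a nonzero $v=x\zeta+\eta$ with $Jv=iy\zeta$, where $x,y$ are real and $\langle\bar\zeta\eta\rangle=0$. This is Eq. (8) with $c=iy$ and $r=2\rho_*x$. Then $|r|\le|c+r|\le q|r|$, so $x=0$ and $\eta=0$, a contradiction.

A pair of nonzero imaginary eigenvalues, together with $i\zeta$, would give a three-dimensional invariant subspace on which $J$ has zero trace. This contradicts Eq. (5), since $J$ and $DF$ differ by a skew operator.

### 4.3. Hopf bifurcation

We can now complete the proof of Theorem 1.

*The case $\Lambda>0$.* By Sec. 3.1, the origin is hyperbolic, with two real unstable directions. Its stable manifold has codimension two, and hence measure zero. Limit sets are connected, so by Proposition 1 and Sec. 4.2 every other solution converges to the locked state. In particular, that state exists. If it had an unstable eigenvalue, its stable manifold would also have measure zero, which is impossible. This proves (b).

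*The case $\Lambda\le0$.* There is no locked state, so all solutions tend to the origin by Proposition 1. For $\Lambda<0$ the origin is stable by linearization.

For $\Lambda=0$, let $\zeta$ be the unit eigenvector of the simple eigenvalue $i\nu$. By the bilinear symmetry of $M$, the coordinate along it is $\xi=\langle\zeta Z\rangle/\langle\zeta^2\rangle$. On the center manifold $Z=\xi\zeta+O(|\xi|^2)$, and

$$\dot\xi=i\nu\xi-\ell|\xi|^2\xi+O(|\xi|^4),\qquad \ell=\frac{\langle\zeta^2|\zeta|^2\rangle}{\langle\zeta^2\rangle}.\tag{10}$$

The Cauchy–Schwarz inequality and Lemma 1 give

$$|\ell-1|\le\frac{\sqrt{(P-D^2)(P-1)}}{D}\le q.$$

Thus $\operatorname{Re}\ell>0$, and the origin is asymptotically stable by the reduction principle [14]. This proves (a). ∎

## 5. Mean-field coupling

### 5.1. An explicit criterion

For Eq. (3) with $K>1$, the eigenvalues with $\operatorname{Re}\lambda\ge0$ are the roots, with multiplicity, of

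$$f(\lambda):=K\big\langle(\lambda+K-1-i\omega)^{-1}\big\rangle=1.$$

**Corollary.** *Let $K>3$, and let the frequencies, counted with multiplicity, be symmetric about their mean $\bar\omega$. Then all solutions tend to the origin if and only if*

$$\frac1N\sum_j\frac{K(K-1)}{(K-1)^2+(\omega_j-\bar\omega)^2}\le1.$$

*Proof.* Pass to a frame in which $\bar\omega=0$, so that the left side is $f(0)$. Roots come in conjugate pairs, and at most one has $\operatorname{Re}\lambda\ge0$. Any such root is therefore real. Note that $f(\lambda)\to0$ as $\lambda\to+\infty$.

If $f(0)>1$, there is a positive root. If $f(0)=1$, the root $0$ is the only nonnegative one. If $f(0)<1$, the number of positive roots is even, and hence zero. Theorem 1 now applies. ∎

The linear criterion of [4,5], in its finite-$N$ form, is thus the exact condition for global AD when $K>3$.

### 5.2. Supercritical onset for $K>2$

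We prove Theorem 2(a). The critical eigenvalue $i\nu$ is simple by Sec. 3.1. Its eigenvector is proportional to $1+u_j$, where

$$u_j=\frac{K-1-i(\nu-\omega_j)}{K-1+i(\nu-\omega_j)},\qquad |u_j|=1.$$

The condition $f(i\nu)=1$ reads $\langle u\rangle=m$, with $m=1-2/K>0$.

Put $x=\operatorname{Re}u$ and $Q=\langle(1+u)^2\rangle$. Then $\operatorname{Re}Q=2\langle x^2\rangle+2m>0$. On the unit circle,

$$(1+u)^2|1+u|^2=4(1+u)^2+4ux^2-4u.$$

Averaging gives

$$\big|\langle(1+u)^2|1+u|^2\rangle-4Q\big|\le4\langle x^2\rangle+4m\le2|Q|.$$

So $\langle(1+u)^2|1+u|^2\rangle/Q$ has real part at least $2$. The coefficient $\ell$ in Eq. (10) is a positive multiple of this ratio, and hence $\operatorname{Re}\ell>0$. ∎

### 5.3. Multistability for $K<2$

We prove Theorem 2(b) using three clusters, tuned so that the critical eigenvalue is double.

*The clusters.* Take a rational $y_1\in(0,1)$ close to $1$, and put

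$$y_2=-\frac{2+y_1}{1+2y_1},\qquad y_3=2,\qquad \pi_j=\frac{1+y_ky_l}{(y_j-y_k)(y_j-y_l)},\quad\{j,k,l\}=\{1,2,3\}.$$

We have $-2<y_2<-1$ and $1+y_1y_2=(1-y_1^2)/(1+2y_1)>0$, so all $\pi_j$ are positive. Write $E$ for the sum with weights $\pi_j$. Lagrange interpolation gives $E1=1$, $Ey=0$ and $Ey^2=1$. Expanding $E\prod_j(y-y_j)=0$ then gives

$$Ey^3=y_1+y_2+y_3+y_1y_2y_3=0.$$

The moment $m_4=Ey^4$ exceeds $1$. It tends to $1$ as $y_1\to1$, because $y_2\to-1$ and $\pi_3\to0$. Define

$$K_0=\frac{3+m_4}{1+m_4},\qquad b=K_0-1,\qquad n_j=\frac{\pi_j(1+y_j^2)^2}{3+m_4}.$$

Then $K_0<2$ and $K_0\to2$, and we may assume $K_0>3/2$. The $n_j$ are rational and sum to $1$. Choose $N$ so that every $Nn_j$ is an integer, and give $Nn_j$ oscillators the frequency $\omega_j=-by_j$.

*The spectrum.* Put $d_j=b(1+iy_j)$. At $K=K_0$ we have $f(\lambda)=K_0\sum_jn_j/(\lambda+d_j)$. Since $K_0=b(3+m_4)/2$,

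$$f(0)=\tfrac12E\big[(1+y^2)(1-iy)\big]=1,\qquad f'(0)=-\frac1{2b}E\big[(1-iy)^2\big]=0.$$

So $0$ is a double eigenvalue on the three-dimensional space of vectors that are constant on each cluster. By the trace, the third eigenvalue there has real part $3-2K_0<0$. All remaining eigenvalues have real part $-b$. Lowering every growth rate from $1$ to $1-\delta$ therefore gives $\Lambda=-\delta$.

*The locked state.* For small $t>0$ and small complex $\lambda$, the implicit function theorem gives a smooth solution of

$$s_j|\lambda+d_j+s_j|^2=t^2,\qquad s_j=t^2/|d_j|^2+O(t^2|\lambda|+t^4).$$

With $\lambda=\delta+i\nu$, the vector $Z_j=t/(\lambda+d_j+s_j)$ is a locked state at growth rate $1-\delta$, provided that

$$\Phi:=K_0\sum_j\frac{n_j}{\lambda+d_j+s_j}=1.$$

Set $\lambda=t\mu$ and $g=E[1/(1+iy)]$. Using $f(0)=1$ and $f'(0)=0$, the function $(\Phi-1)/t^2$ extends smoothly to $t=0$. Its value there is

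$$K_0\sum_jn_j\Big(\frac{\mu^2}{d_j^3}-\frac1{d_j^2|d_j|^2}\Big)=\frac{b(4g-3)\mu^2-(2g-1)}{2b^3}.\tag{11}$$

The number $g$ is not real. To see this, put $c_j=\pi_jy_j/(1+y_j^2)\ne0$. If $\operatorname{Im}g=0$, then $\sum_jc_j=0$. Together with $Ey=Ey^3=0$, this gives $\sum_jc_jy_j^2=\sum_jc_jy_j^4=0$. That is impossible by Vandermonde's determinant, since the $y_j^2$ are distinct.

Consequently $(2g-1)/(4g-3)$ is not real, and expression (11) has a simple zero with $\operatorname{Re}\mu>0$. By the implicit function theorem, $\Phi=1$ has a solution for all small $t>0$, with $\delta=t\operatorname{Re}\mu(t)>0$.

Rescaling time and amplitude restores the growth rate to $1$. This gives Eq. (3) with $K=K_0/(1-\delta)\in(K_0,2)$, with $\Lambda<0$, and with a locked state. ∎

## 6. Summary

For $\kappa>3$, the asymptotic dynamics of a mismatched Landau–Stuart network is decided by one eigenvalue. There is a single attractor, either the origin or a locked state, so multistability, quasiperiodicity and chaos are excluded. Of the three routes to AD described in [1], only the Hopf bifurcation occurs. The mean square amplitude vanishes in proportion to $\Lambda$, uniformly in $N$, so the transition remains continuous in large networks.

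The smallest constant for which Theorem 1(a) holds lies between $2$ and $3$, and we have not determined it. Theorem 2 suggests that it is $2$ for mean-field coupling, but above $K=2$ that theorem concerns only the local bifurcation. Directed networks, amplitude-dependent frequencies and time delay are not covered by the present argument.
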